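\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\td}{T_D^k}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\mathfrak{Im}\,}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\curl}{\nabla\times}
\newcommand{\hdiv}{H(\mathrm{div}\,0,D)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Spectral structure of the electric volume integral operator:\\ a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

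\begin{abstract}
The aim of this note is a short, self-contained proof of a theorem of Ammari, Li and Zou on the electric volume integral operator $\td$ of a smooth dielectric body: the essential spectrum is $\{-1,0,-\frac12\}$, and the rest of the spectrum consists of eigenvalues of finite type in the upper half-plane. We first locate the eigenvalues by the optical theorem. We then use Dirichlet's principle and the reflection across the boundary to show that a rapidly oscillating surface charge stores asymptotically the same energy inside and outside the body. This makes $\td(\td+1)(2\td+1)$ compact, and the theorem follows from the elementary theory of compact operators. No layer potential, jump relation or analytic Fredholm theory is needed, and the proof also works for $C^1$ boundaries.
\end{abstract}

\section{Introduction}
This note concerns the integral operator $\td$ that governs time-harmonic electromagnetic (EM) waves in the presence of a homogeneous dielectric body $D$. If the body has contrast $\tau$, the field inside it is obtained by inverting $1-\tau\td$, so the resonances of the body are encoded in the spectrum of $\td$. Ammari, Li and Zou \cite{ALZ} based their explanation of super-resolution in high contrast media on a description of this spectrum, \cite[Theorem 3.7]{ALZ}. That description is the theorem we reprove. Its difficulty is that $\td$ is strongly singular and not compact.

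The spectrum has been studied from several directions. Friedman and Pasciak \cite{FP} decomposed $L^2$ into invariant subspaces of the static operator. Costabel, Darrigrand and Sakly \cite{CDS12} determined the essential spectrum by passing to a coupled boundary and volume system, and in \cite{CDS15} they gave a streamlined reduction to the boundary, written for two dimensions. Zhou \cite{Zhou} proved that $\td(2\td+1)$ is compact on divergence-free fields and, for bodies with connected exterior, located the eigenvalues. The proof in \cite{ALZ} uses a Helmholtz decomposition to turn $\td$ into a $3\times3$ operator matrix, and ends with analytic Fredholm theory. In all the treatments known to us, the point $-\frac12$ comes from a boundary integral operator. The shortest of them still needs the normal trace in $H^{-1/2}(\partial D)$, the mapping properties and jump relation of the single layer potential on that space, and the compactness of the Neumann--Poincar\'e operator on it.

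Our contribution is to the proof only, and it is two-fold. Firstly, we replace all of this boundary theory by one inequality, Lemma \ref{lem:balance}, which is proved with a single test function. It also explains the value $\frac12$: half of the energy lies on each side of $\partial D$. Secondly, the proof becomes independent of the topology of $D$ and needs only a $C^1$ boundary. The ideas involved have earlier sources. Comparing the interior and exterior energies is Poincar\'e's variational problem; see \cite{KPS}. Ahlfors \cite{Ahlfors} combined Dirichlet's principle with a quasiconformal reflection to bound the Fredholm eigenvalues of a plane curve, and reflected test functions are the basis of the T-coercivity method for sign-changing coefficients \cite{BCC}. Subtracting the static operator and splitting off $\nabla H_0^1(D)$ are standard steps \cite{FP,CDS15}, and the use of a compact polynomial is Zhou's. We have not seen the reflection argument applied to $\td$ before.

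Section \ref{sec:op} introduces $\td$ and its static part. The main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:spec}. Section \ref{sec:appl} derives the consequences needed for high contrast media, and Appendix \ref{app:C1} treats $C^1$ boundaries.

All function spaces are complex. We write $(\cdot,\cdot)_\Omega$ and $\norm{\cdot}_\Omega$ for the inner product and norm of $L^2(\Omega)$, and $\I$ for the $3\times3$ identity matrix. Fields on $D$ are extended by zero to $\R^3$. For a bounded operator $B$, the spectrum and the set of eigenvalues are $\sigma(B)$ and $\sigma_p(B)$, and $\sigma_{ess}(B)$ is the set of $\lambda$ for which $\lambda-B$ is not Fredholm. The set $\sigma_f(B)$ of eigenvalues of finite type consists of the isolated points $\lambda$ of $\sigma(B)$ whose Riesz projection $P_\lambda=\frac1{2\pi i}\oint(z-B)^{-1}dz$, taken over a small circle about $\lambda$, has finite rank.

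Besides the basic properties of $H^1$ (traces, extension, Poincar\'e's inequality and compact embedding \cite[Chapter 5]{Evans}), we use the following textbook facts.
\begin{itemize}
\item[(F1)] Rellich's lemma: if $k>0$, a solution of $\Delta v+k^2v=0$ outside a ball that is $O(|x|^{-2})$ at infinity vanishes there \cite[Chapter 2]{CK}.
\item[(F2)] Distributional solutions of $\Delta v+cv=0$, $c\in\C$, are real analytic \cite[Section 8.6]{Hormander}.
\item[(F3)] The spectrum of a compact operator can accumulate only at $0$. An operator is Fredholm if and only if it is invertible modulo compact operators. For a polynomial $p$ we have $\sigma(p(B))=p(\sigma(B))$. If $\lambda$ is isolated in $\sigma(B)$, the range and kernel of $P_\lambda$ are invariant under $B$, and the restrictions have spectra $\{\lambda\}$ and $\sigma(B)\setminus\{\lambda\}$ \cite{GGK}.
\end{itemize}

\section{The electric volume integral operator}\label{sec:op}
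Let $D\subset\R^3$ be a bounded connected open set with smooth boundary and outward unit normal $\nu$, and let $k>0$. The exterior $D^e:=\R^3\setminus\bar D$ may be disconnected. Put $g_k(x)=e^{ik|x|}/(4\pi|x|)$. For $\vp\in L^2(D,\C^3)$ define
\[
E_\vp:=(k^2+\nabla\ddiv)(g_k*\vp)\quad\text{in }\R^3,\qquad \td\vp:=E_\vp|_D .
\]
Since $-(\Delta+k^2)g_k=\delta$, we have, in the sense of distributions,
\begin{equation}\label{eq:maxwell}
\curl\curl E_\vp-k^2E_\vp=k^2\vp\quad\text{in }\R^3 .
\end{equation}

Let $\PP$ be the Fourier multiplier $\xi\xi^t/|\xi|^2$, that is, the orthogonal projection of $L^2(\R^3,\C^3)$ onto the curl-free fields. The static potential $u_\vp:=-\ddiv(g_0*\vp)$ satisfies $\nabla u_\vp=\PP\vp$. Hence $\norm{\nabla u_\vp}_{\R^3}\le\norm{\vp}_D$, and
\begin{equation}\label{eq:weak}
(\nabla u_\vp,\nabla w)_{\R^3}=(\vp,\nabla w)_D\qquad\text{for all }w\in H^1_{loc}(\R^3)\text{ with }\nabla w\in L^2(\R^3,\C^3).
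\end{equation}
As $\nabla g_0$ is locally integrable, the map $\vp\mapsto u_\vp$ is bounded into $H^1$ of every ball. It is therefore compact into $L^2(U)$ for every bounded open set $U$.

The static operator $A\vp:=(\PP\vp)|_D$ is self-adjoint on $L^2(D,\C^3)$. We have $(A\vp,\vp)_D=\norm{\nabla u_\vp}_{\R^3}^2$ and $(A^2\vp,\vp)_D=\norm{\nabla u_\vp}_D^2$, so that
\begin{equation}\label{eq:energy}
\big(A(2A-1)\vp,\vp\big)_D=\norm{\nabla u_\vp}_D^2-\norm{\nabla u_\vp}_{D^e}^2 .
\end{equation}
Let $\hdiv$ be the orthogonal complement of $\nabla H_0^1(D)$, that is, the space of fields with zero divergence in $D$. The zero extension of a field in $\nabla H_0^1(D)$ is curl-free, so $A=1$ on $\nabla H_0^1(D)$. By self-adjointness, $\hdiv$ is invariant under $A$ and contains the range of $1-A$.

Finally, $g_k-g_0$ is an entire function of $|x|$. Near the origin its gradient is bounded and its distributional Hessian is an $O(|x|^{-1})$ function. Consequently
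\begin{equation}\label{eq:split}
\td=-A+N,
\end{equation}
where $N$ has the kernel $\mathcal N(x-y)$ with $\mathcal N:=k^2g_k\I+\nabla^2(g_k-g_0)$. This kernel is square integrable on $D\times D$, so $N$ is compact.

\section{Spectral analysis}\label{sec:spec}

\subsection{Distribution of the eigenvalues}
The first step is the classical uniqueness argument of scattering theory.

\begin{proposition}\label{prop:eig}
If $\lambda\in\sigma_p(\td)\setminus\{-1\}$, then $\im\lambda>0$.
\end{proposition}

\begin{proof}
Expanding $g_k(x-y)$ and its derivatives for large $|x|$ gives
\[
E_\vp(x)=\frac{e^{ik|x|}}{|x|}E_\infty\Big(\frac{x}{|x|}\Big)+O(|x|^{-2}),\qquad
E_\infty(\omega):=\frac{k^2}{4\pi}(\I-\omega\omega^t)\int_De^{-ik\omega\cdot y}\vp(y)\,dy .
\]
The matrix function $\mathcal N$ is symmetric and even. So, by \eqref{eq:split}, the imaginary part of $\td$ has the kernel $\im\mathcal N(x-y)$, where
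\[
\im\mathcal N(x)=(k^2\I+\nabla^2)\frac{\sin k|x|}{4\pi|x|}
=\frac{k^3}{16\pi^2}\int_{S^2}(\I-\omega\omega^t)\,e^{ik\omega\cdot x}\,d\sigma(\omega).
\]
This yields the optical theorem $\im(\td\vp,\vp)_D=k^{-1}\norm{E_\infty}^2_{S^2}$.

Now let $\td\vp=\lambda\vp$ with $\im\lambda\le0$. Then $E_\infty=0$. The components of $E_\vp$ solve the Helmholtz equation in $D^e$, so by (F1) and (F2) they vanish in the unbounded component $D^\infty$ of $D^e$. The set $V:=D\cup\partial D^\infty\cup D^\infty$ is open and connected, and $E_\vp=\lambda\vp$ almost everywhere in $V$, because both sides vanish in $D^\infty$. Thus \eqref{eq:maxwell} becomes
\begin{equation}\label{eq:V}
\lambda\,\curl\curl\vp=k^2(1+\lambda)\vp\quad\text{in }V .
\end{equation}
If $\lambda=0$, this says that $\vp=0$. If $\lambda\ne0,-1$, it gives $\ddiv\vp=0$ and then $\Delta\vp+k^2(1+\lambda^{-1})\vp=0$ in $V$. So $\vp$ is analytic in $V$ and vanishes in $D^\infty$, and again $\vp=0$.
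\end{proof}

\subsection{Energy balance and the static operator}
The next lemma is the heart of the proof. It says that the two energies in \eqref{eq:energy} agree up to a small term and a compact term.

\begin{lemma}\label{lem:balance}
For every $\ep>0$ there are a bounded open set $U$ and a constant $C$ such that
\[
\big|\,\norm{\nabla u_\vp}_D-\norm{\nabla u_\vp}_{D^e}\big|\le\ep\norm{\vp}_D+C\norm{u_\vp}_U
\qquad\text{for all }\vp\in\hdiv .
\]
\end{lemma}

\begin{proof}
On a thin collar $U=\{y+t\nu(y)\,;\ y\in\partial D,\ |t|<\delta\}$ consider the reflection
\[
R(y+t\nu(y)):=y-t\nu(y).
\]
It is a diffeomorphism of $U$ that fixes $\partial D$ pointwise and exchanges $U\cap D$ with $U\cap D^e$. On $\partial D$ its Jacobian matrix $R'=\I-2\nu\nu^t$ is orthogonal. So for small $\delta$ the operator norm of $R'$ satisfies
\begin{equation}\label{eq:dist}
|R'|^2\le(1+\ep)^2\,|\det R'|\quad\text{in }U,
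\end{equation}
and $|\det R'|\ge\frac12$ there. Fix $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on $\partial D$. Write $u=u_\vp$ and $v=\eta\,(u\circ R)\in H^1(\R^3)$.

Let $\Omega$ be either of $D$ and $D^e$, and let $\Omega'$ be the other. Since $u$ and $v$ have the same trace on $\partial D$, the function $w=\chi_\Omega(u-v)$ is admissible in \eqref{eq:weak}, with $\nabla w=\chi_\Omega\nabla(u-v)$. Moreover $(\vp,\nabla w)_D=0$: if $\Omega=D$ then $w\in H_0^1(D)$, and if $\Omega=D^e$ then $w=0$ in $D$. Hence $\norm{\nabla u}_\Omega^2=(\nabla u,\nabla v)_\Omega$. The Cauchy--Schwarz inequality, followed by the change of variables $R$ and \eqref{eq:dist}, gives
\[
\norm{\nabla u}_\Omega\le\norm{\nabla v}_\Omega\le(1+\ep)\norm{\nabla u}_{\Omega'}+C\norm{u}_U ,
\]
where $C=\sqrt2\max|\nabla\eta|$. It remains to note that $\norm{\nabla u}_{\Omega'}\le\norm{\vp}_D$ and to take both choices of $\Omega$.
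\end{proof}

\begin{proposition}\label{prop:static}
The operator $A(2A-1)$ is compact on $\hdiv$. None of $A$, $1-A$ and $2A-1$ is Fredholm on $L^2(D,\C^3)$.
\end{proposition}

\begin{proof}
Put $B=A(2A-1)$ and let $\vp_n\rightharpoonup0$ in $\hdiv$. Then $u_{\vp_n}\to0$ in $L^2(U)$ for every bounded $U$. Since $\ep$ in Lemma \ref{lem:balance} is arbitrary, \eqref{eq:energy} gives $(B\vp_n,\vp_n)_D\to0$. By polarization, $(B\vp_n,\psi_n)_D\to0$ for any two weakly null sequences in $\hdiv$. The choice $\psi_n=B\vp_n$ shows that $B$ is compact there.

The operators $1-A$ and $A$ vanish on the infinite-dimensional spaces $\nabla H_0^1(D)$ and $\curl C_c^\infty(D,\C^3)$ respectively, so they are not Fredholm. If $2A-1$ were Fredholm, then applying its inverse modulo compact operators to $B$ would show that $A$ is compact on $\hdiv$. To rule this out, take an orthonormal sequence $\vp_n=\nabla h_n|_D\in\hdiv$, where the $h_n$ are harmonic polynomials with mean zero on $D$. By Poincar\'e's inequality, the functions $h_n|_D$ have extensions $w_n$ bounded in $H^1(\R^3)$. Then \eqref{eq:weak} gives
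\[
1=(\vp_n,\nabla w_n)_D=(\nabla u_{\vp_n},\nabla w_n)_{\R^3}\le C\,(A\vp_n,\vp_n)_D^{1/2},
\]
so $A\vp_n$ does not tend to zero.
\end{proof}

\subsection{Spectral structure}
We can now prove the main result, which is \cite[Theorem 3.7]{ALZ}.

\begin{theorem}\label{thm:main}
The spectrum of $\td$ on $L^2(D,\C^3)$ is the disjoint union of
\[
\sigma_{ess}(\td)=\{-1,0,-\tfrac12\}\qquad\text{and}\qquad
\sigma_f(\td)=\sigma_p(\td)\setminus\{-1\}\subset\{\lambda\in\C\,;\ \im\lambda>0\}.
\]
Every accumulation point of $\sigma_f(\td)$ lies in $\sigma_{ess}(\td)$. The resolvent $(\lambda-\td)^{-1}$ is meromorphic on $\C\setminus\sigma_{ess}(\td)$, and its poles form the discrete set $\sigma_f(\td)$.
\end{theorem}

\begin{proof}
Write $T=\td$, $p(z)=z(z+1)(2z+1)$ and $Z=\{-1,0,-\frac12\}$. By \eqref{eq:split}, $p(T)$ differs by a compact operator from $p(-A)=A(2A-1)(1-A)$. As $1-A$ maps into $\hdiv$, Proposition \ref{prop:static} shows that $p(T)$ is compact. There is a polynomial $q$ in two variables with
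\begin{equation}\label{eq:factor}
p(z)-p(T)=(z-T)\,q(z,T)=q(z,T)\,(z-T),
\end{equation}
so $z-T$ is Fredholm for $z\notin Z$. For $z\in Z$ it is not, by \eqref{eq:split} and Proposition \ref{prop:static}. Thus $\sigma_{ess}(T)=Z$.

The set $p(\sigma(T))=\sigma(p(T))$ can accumulate only at $0$, and $p$ is finite-to-one. Hence $\sigma(T)$ can accumulate only at points of $Z$. Let $\lambda\in\sigma(T)\setminus Z$. Multiply \eqref{eq:factor} by $p(z)^{-1}(z-T)^{-1}$ and integrate over a small circle about $\lambda$. Since $q(z,T)/p(z)$ is analytic inside the circle, we obtain
\[
P_\lambda=p(T)\,\frac1{2\pi i}\oint\frac{(z-T)^{-1}}{p(z)}\,dz .
\]
So the projection $P_\lambda$ is compact and therefore of finite rank, which means that $\lambda\in\sigma_f(T)$.

Conversely, let $\lambda\in\sigma_f(T)$. By (F3), $\lambda-T$ is the direct sum of a nilpotent operator on a nonzero finite-dimensional space and an invertible operator. Hence $\lambda$ is an eigenvalue and a pole of the resolvent, and $\lambda-T$ is Fredholm, so $\lambda\notin Z$. We have shown that
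\[
\sigma_f(T)=\sigma(T)\setminus Z\subset\sigma_p(T)\setminus\{-1\}.
\]
By Proposition \ref{prop:eig}, the last set lies in the open upper half-plane. In particular it misses $Z$, so the inclusion is an equality.
\end{proof}

\begin{remark}
The point $-1$ is always an eigenvalue, because $E_{\nabla\phi}=\nabla(k^2+\Delta)(g_k*\phi)=-\nabla\phi$ for $\phi\in H_0^1(D)$. If $D^e$ is connected, its eigenspace is exactly $\nabla H_0^1(D)$, as in \cite[Corollary 3.3]{ALZ}. Indeed, \eqref{eq:V} then reads $\curl\curl\vp=0$ in $\R^3$, and the Fourier transform gives $\vp=\PP\vp=\nabla u_\vp$. So $u_\vp$ is constant in $D^e$, and the constant is zero because $u_\vp$ decays at infinity.
\end{remark}

\begin{remark}
Of the three possible accumulation points, $-1$ never occurs. Taking the divergence of \eqref{eq:maxwell} shows that $\hdiv$ is invariant under $\td$. On this space $\td(2\td+1)$ is compact, by \eqref{eq:split} and Proposition \ref{prop:static}, which recovers the result of \cite{Zhou}. On its orthogonal complement, $\td=-1$.
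\end{remark}

\section{Application to high contrast media}\label{sec:appl}
The resonance expansion in \cite{ALZ} relies on the following local description of the resolvent near $\tau^{-1}$.

\begin{corollary}
Let $\tau>0$ and $0<\ep<\tau^{-1}$. Then $1-\tau\td$ is invertible, and the disc $B(\tau^{-1},\ep)$ contains only finitely many points $\lambda_i$ of $\sigma(\td)$. On this disc,
\[
(\lambda-\td)^{-1}=\sum_i\sum_{j=0}^{q_i-1}\frac{(\td-\lambda_i)^jP_{\lambda_i}}{(\lambda-\lambda_i)^{j+1}}+H(\lambda),
\]
where $H$ is analytic and $q_i$ is the size of the largest Jordan block of $\td$ at $\lambda_i$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, no positive number lies in $\sigma(\td)$. The closed disc misses $\sigma_{ess}(\td)$, so it meets the spectrum in finitely many points, all of finite type. On the range of $P_{\lambda_i}$ we have $(\td-\lambda_i)^{q_i}=0$, and the resolvent there is the finite geometric series displayed. On the common kernel of the $P_{\lambda_i}$, the operator $\td$ has no spectrum in the disc.
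\end{proof}

Writing the double sum in Jordan bases gives the principal part of the pole-pencil decomposition in \cite[Section 3.2]{ALZ}.

\section{Concluding remarks}
We have derived the spectral structure of $\td$ from two identities, the optical theorem and \eqref{eq:energy}, together with the inequality of Lemma \ref{lem:balance}. The points $-1$ and $0$ of the essential spectrum come from gradients and curls supported in $D$. The point $-\frac12$ appears because the reflection across $\partial D$ is an isometry to first order at the boundary. The other results of \cite{ALZ}, on the Green's tensor and on the ball, have not been revisited here.

\appendix
\section{Domains with $C^1$ boundary}\label{app:C1}
Regularity beyond $C^1$ was used only to construct $R$. If $\partial D$ is of class $C^1$, choose a smooth vector field $n$ on $\R^3$ that is uniformly close to $\nu$ on $\partial D$. By the inverse function theorem and the compactness of $\partial D$, the map $(y,t)\mapsto y+tn(y)$ is, for small $\delta$, a $C^1$ diffeomorphism of $\partial D\times(-\delta,\delta)$ onto a collar $U$. Since $n\cdot\nu>0$, it sends $t<0$ into $D$ and $t>0$ into $D^e$. Put $R(y+tn(y)):=y-tn(y)$. On $\partial D$ we have $R'=\I-2n\nu^t/(n\cdot\nu)$, which is uniformly close to $\I-2\nu\nu^t$. So \eqref{eq:dist} and $|\det R'|\ge\frac12$ hold once $n$ is close enough to $\nu$ and $\delta$ is small. The rest of the argument is unchanged, and Theorem \ref{thm:main} holds for every bounded $C^1$ domain.

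\end{document}
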